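# Global stability and large-time accuracy of explicit symmetric multistep integrators for the cubic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study explicit symmetric multistep exponential integrators for the one-dimensional cubic nonlinear Schrödinger equation. These schemes carry parasitic solutions, and the mass-like quantity attached to them is indefinite. Their long-time near conservation of mass and energy has been observed numerically but not proved. On the line, we show that every such scheme is stable for all time for small data, with a threshold independent of the step size. Under a condition on the growth parameters, satisfied by the scheme of Bao and Wang, the errors in mass and energy keep the order of the method for all time, for every Schwartz datum. The proof combines a quartic conserved quantity of an averaged ODE system with its indefinite mass. We also show that near conservation can fail on the circle.

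## 1. Introduction

This article concerns time discretizations of the cubic NLS equation

$$(i\partial_t+\partial_x^2)u=F(u):=|u|^2u,\qquad u(0)=u_0. \tag{1.1}$$

Unless stated otherwise, $x\in\mathbb R$. The equation conserves the mass $M(u)=\int|u|^2$ and the energy $E(u)=\int(|\partial_xu|^2+\frac12|u|^4)$.

Let $U(t)=e^{it\partial_x^2}$, $0<\tau\le1$ and $t_n=n\tau$. We treat the schemes

$$\sum_{j=0}^k\alpha_jU(-j\tau)u^{n+j}=-i\tau\sum_{j=0}^{k}\beta_jU(-j\tau)\,m(-i\partial_x)F(u^{n+j}), \tag{1.2}$$

where $(\alpha_j,\beta_j)$ is an explicit symmetric linear multistep method and $m$ is a filter. The choice $m\equiv1$ is Lawson's [La]. The model case is

$$U(-\tau)u^{n+1}-U(\tau)u^{n-1}=-2i\tau\operatorname{sinc}(\tau\partial_x^2)F(u^n), \tag{1.3}$$

the symmetric exponential wave integrator of Bao and Wang [BW].

Let us review what is known. Bao and Wang proved convergence of (1.3) on bounded time intervals, in a periodic box. They observed that mass and energy are nearly conserved over long times, and left the proof open. Feng, Maierhofer and Wang [FMW] constructed related two-step schemes and reported similar behavior.

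For one-step methods there is a substantial theory. Splitting methods nearly conserve the energy of small periodic solutions over long finite times [GL, Fa]. On the whole space, error bounds uniform in time were obtained by Carles and Su [CS] for powers $|u|^{2q}u$ with $q\ge2/d$, and by Bal [Ba] for linear equations. Equation (1.1) lies outside these results. Its nonlinearity is of long range and produces a logarithmic phase correction [Oz, HN, DZ].

Multistep methods present a further difficulty. Each root $\zeta\neq1$ of $\sum\alpha_j\zeta^j$ generates an undamped parasitic solution, which may grow [Da]; see [HLW, Chapter XV] and [CH, CDR]. Sanz-Serna and Vadillo [SV] analyzed the leapfrog rule through a doubled Hamiltonian system. Dahlby and Owren [DO] showed by linear analysis that the parasitic solution of another two-step scheme destabilizes plane waves of NLS. To our knowledge, no bound valid for all time was available for (1.2).

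We prove that on the line (1.3) nearly conserves mass and energy for all time, without any smallness of the data. On the circle we give a counterexample.

### 1.1. Main results

Put $\rho(\zeta)=\sum\alpha_j\zeta^j$ and $\sigma(\zeta)=\sum\beta_j\zeta^j$. Throughout, these polynomials are real and coprime, with

$$\alpha_k=1,\qquad \beta_k=0,\qquad \alpha_{k-j}=-\alpha_j,\qquad \beta_{k-j}=\beta_j,$$

and the method is zero-stable of order $p\ge2$. The filter is either $m\equiv1$ or $m(\xi)=\sin(\tau\xi^2)/(\tau\xi^2)$. In the second case we take $p=2$.

The roots $\zeta_0=1,\zeta_1,\dots,\zeta_{k-1}$ of $\rho$ are then simple and of modulus one. Dahlquist's *growth parameters* $\mu_\ell=\sigma(\zeta_\ell)/(\zeta_\ell\rho'(\zeta_\ell))$ satisfy

$$\frac{\sigma(\zeta)}{\rho(\zeta)}=\sum_\ell\frac{\mu_\ell\zeta_\ell}{\zeta-\zeta_\ell}. \tag{1.4}$$

They are nonzero, and $\mu_0=1$. By symmetry they are real, and conjugate roots have the same parameter. Setting $\zeta=0$ gives $\sum\mu_\ell=0$. We call $\mu_1,\dots,\mu_{k-1}$ *parasitic*.

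**Assumption 1.1.** No parasitic growth parameter lies in $[0,1]$.

*Remark 1.2.* For (1.3) we have $\mu_1=-1$, so the assumption holds. For $0<\vartheta<\pi$, the fourth-order method

$$\rho=(\zeta^2-1)(\zeta^2-2\zeta\cos\vartheta+1),\qquad \sigma=\tfrac23\zeta\{(4-\cos\vartheta)(\zeta^2+1)-(2+4\cos\vartheta)\zeta\}$$

has parasitic parameters $\frac13\tan^2\frac\vartheta2$ (twice) and $-1-\frac23\tan^2\frac\vartheta2$. It satisfies the assumption exactly when $\vartheta>2\pi/3$.

Let $\Sigma^N$ be the space with norm $\|f\|_N=\|f\|_{L^2}+\|\partial^Nf\|_{L^2}+\|x^Nf\|_{L^2}$. Our first result needs no condition on the growth parameters.

**Theorem 1.3.** *There exist $\varepsilon_0,C>0$, independent of $\tau\in(0,1]$, such that if $\varepsilon:=\max_{j<k}\|u^j\|_1\le\varepsilon_0$, then*

$$\sup_{n\ge0}\big(\|u^n\|_{L^2}+(1+t_n)^{1/2}\|u^n\|_{L^\infty}\big)\le C\varepsilon .$$

*The same holds for the focusing equation.*

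We call the starting values *admissible* if $\|u^j-u(t_j)\|_N=O(\tau^p)$ for all $j<k$ and every $N$. The first step proposed in [BW] is admissible for Schwartz data.

**Theorem 1.4.** *Suppose Assumption 1.1. Let $u_0\in\mathcal S(\mathbb R)$, and let the starting values be admissible. There exist $\tau_0,C>0$ such that, for $\tau\le\tau_0$ and all $n\ge0$,*

$$|M(u^n)-M(u_0)|+|E(u^n)-E(u_0)|\le C\tau^p, \tag{1.5}$$

$$\|u^n\|_{L^\infty}\le C(1+t_n)^{-1/2},\qquad \|u^n-u(t_n)\|_{L^2}\le C\tau^p\log(2+t_n), \tag{1.6}$$

$$\big\|\langle\xi\rangle^2\big(|\widehat{u^n}|^2-|\widehat{u}(t_n)|^2\big)\big\|_{L^1\cap L^\infty}\le C\tau^p. \tag{1.7}$$

*If we only assume that no parasitic parameter lies in $[\frac13,1]$, the same conclusions hold for $t_n\le\tau^{-Q}$, for any fixed $Q>0$.*

Neither the condition on the method nor the dispersion can simply be dropped.

**Theorem 1.5.**

1. *Suppose that some $\mu_\ell\in(\frac13,1)$, and let $0\ne u_0\in\mathcal S(\mathbb R)$. There exist admissible starting values and $c,\beta>0$ such that, for all large $t$,*
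$$\liminf_{\tau\to0}\ \tau^{-p}\max_{t_n\le t}\|u^n-u(t_n)\|_{L^2}\ge ct^\beta .$$
2. *Consider (1.3) on $\mathbb R/2\pi\mathbb Z$ with $u_0\equiv3^{-1/2}$. There exist $c,C>0$ and starting values within $O(\tau^2)$ of $u(0),u(\tau)$ in every $H^N$ such that, for all small $\tau$,*
$$\max_{t_n\le C\log(1/\tau)}|M(u^n)-M(u_0)|\ge c .$$

*Remark 1.6.* We discretize in time only. The starting values in (2) are second-order accurate, but they are not produced by the particular first step of [BW]. We do not treat small data on the circle. For parasitic parameters in $(0,\frac13]\cup\{1\}$, accuracy for all time remains undecided.

### 1.2. Conserved quantities of the averaged ODE system

For $z=(z_\ell)\in\mathbb C^k$ set

$$L_nz=\sum_\ell\zeta_\ell^nz_\ell,\qquad \mathbf e=(1,0,\dots,0),\qquad \Pi z=z-z_0\mathbf e .$$

The Fourier profile of $u^n$ will be written as $L_nz^n$, so that $\Pi z^n$ is its parasitic part. Let $\operatorname{Av}$ denote the Cesàro mean in $n$. In the time $s=\frac12\log t$, the modes approximately solve

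$$z'=G(z),\qquad G(z)_\ell=-i\mu_\ell\operatorname{Av}\big[\zeta_\ell^{-n}F(L_nz)\big]. \tag{1.8}$$

Define

$$\mathcal M(z)=\sum_\ell\frac{|z_\ell|^2}{\mu_\ell},\qquad \mathcal Q(z)=\operatorname{Av}|L_nz|^4 .$$

Since $\sum\mu_\ell=0$, the mass $\mathcal M$ is always indefinite.

**Proposition 1.7.** *System (1.8) conserves $\mathcal M$ and $\mathcal Q$, and $\mathcal Q^{1/4}$ is a norm on $\mathbb C^k$. Under Assumption 1.1, the conserved quantity $\mathcal L=(\mathcal Q^{1/2}-\mathcal M)^{1/2}$ is globally Lipschitz, and $\mathcal L(z)\sim|\Pi z|$.*

*Proof.* We have $G_\ell=-\frac i2\mu_\ell\,\partial\mathcal Q/\partial\bar z_\ell$ with $\mu_\ell$ real, so $\mathcal Q$ is conserved. Also $\mathcal M'=2\operatorname{Re}(-i\mathcal Q)=0$. Minkowski's inequality and the bound $\mathcal Q^{1/2}\ge\operatorname{Av}|L_nz|^2=|z|^2$ show that $\mathcal Q^{1/4}$ is a norm.

Under Assumption 1.1,

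$$\mathcal Q^{1/2}-\mathcal M\ge\sum_{\ell\ge1}(1-\mu_\ell^{-1})|z_\ell|^2\gtrsim|\Pi z|^2 .$$

The left side is homogeneous of degree two and smooth off the origin, so its gradient is Lipschitz. A nonnegative function with Lipschitz gradient has a Lipschitz square root. Since $\mathcal L$ vanishes where $\Pi z=0$, it follows that $\mathcal L\lesssim|\Pi z|$. ∎

For (1.3), the variables $A_{1,2}=z_0\pm z_1$ turn (1.8) into the doubled system $iA_1'=F(A_2)$, $iA_2'=F(A_1)$, and $2\mathcal Q=|A_1|^4+|A_2|^4$. Masaki [Ma] used this quartic quantity to prove small-data global existence for NLS systems with no coercive mass. Section 3 is a discrete version of his argument, which builds on [HN].

For large data we work in two stages. Up to time $\tau^{-2p}$ we linearize around the exact solution. At that time all remainders are already of size $\tau^p$, and $\mathcal L$ controls the parasitic modes from then on.

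Section 2 reduces the scheme to (1.8). Theorems 1.3, 1.4 and 1.5 are proved in Sections 3, 4 and 5, respectively.

## 2. Reduction to the ODE system

### 2.1. Notation and basic estimates

Implicit constants never depend on $\tau$ or $n$. In Sections 2–4, the letter $c$ denotes constants that depend only on the method.

The unitary Fourier transform $\mathcal F$ preserves $\|\cdot\|_N$. For $N\ge1$ the space $\Sigma^N$ is an algebra, and

$$\|f\|_j\lesssim\|f\|_0^{1-j/N}\|f\|_N^{j/N}\qquad(0\le j\le N).$$

We also use $\|f\|_X:=\|\langle\xi\rangle f\|_{L^2\cap L^\infty}\lesssim\|f\|_2$.

The filter is real and $|m|\le1$. It satisfies $|\partial^jm|\lesssim\langle\xi\rangle^{j-1}$ for $j\ge1$, and $|\partial^j(m-1)|\lesssim\tau^p\langle\xi\rangle^{4+j}$ for $j\ge0$. Hence

$$\|mf\|_N\le2\|f\|_N+C_N\|f\|_0,\qquad \|(m-1)f\|_N\lesssim\tau^p\|f\|_{N+4}. \tag{2.1}$$

Let $V(t)=e^{-i\partial_\xi^2/(4t)}$. If $u=U(t)\mathcal F^{-1}w$ and $t>0$, then

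$$u(x)=(2it)^{-1/2}e^{ix^2/(4t)}(V(t)w)\big(\tfrac x{2t}\big). \tag{2.2}$$

Consequently

$$\mathcal N(t,w):=-i\mathcal FU(-t)F(u)=-\tfrac i{2t}V(t)^{-1}F(V(t)w)=:-\tfrac i{2t}\big(F(w)+r(t,w)\big).$$

On bounded time intervals, $\mathcal N$ is locally Lipschitz on $\Sigma^N$ for $N\ge1$. For $t\ge1$, the operators $V^{\pm1}$ are bounded on $\Sigma^N$, and

$$\|(V^{\pm1}-1)f\|_N\lesssim t^{-1}\|f\|_{N+2},\qquad \|(V^{\pm1}-1)f\|_{L^2\cap L^\infty}\lesssim t^{-1/4}\|f\|_{H^1}.$$

For $t\ge1$ and $N\ge1$ this gives

$$\|r(t,w)\|_{L^2\cap L^\infty}\lesssim t^{-1/4}\|w\|_1^3,\qquad \|r(t,w)\|_N\lesssim t^{-1}\|w\|_{N+2}^3, \tag{2.3}$$

and the corresponding bounds for differences.

Finally, put $h_n=\tau/(2t_n)=1/(2n)$ and $s_n=\frac12\log t_n$. Then $s_{n+1}-s_n=h_n+O(h_n^2)$.

### 2.2. The mode variables

Let $b_n=(\mu_\ell\zeta_\ell^{-n})_\ell$ and $\tilde b_n=(\zeta_\ell^{-n-1}/\rho'(\zeta_\ell))_\ell$. By Vandermonde's formula,

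$$z\mapsto(L_nz,\dots,L_{n+k-1}z)\ \text{ has an inverse bounded uniformly in }n. \tag{2.4}$$

**Lemma 2.1.** *Suppose that $\sum_j\alpha_jw^{n+j}=\sum_j\beta_jg^{n+j}+d^n$ for $n\ge0$. There is a unique sequence $z^n$ with*

$$w^n=L_nz^n,\qquad z^{n+1}=z^n+b_ng^n+\tilde b_nd^n .$$

*The value $z^0$ is a fixed linear combination of the $w^j,g^j,d^j$ with $j<k$.*

*Proof.* By (2.4), exactly one choice of $z^0$ gives $w^n=L_nz^n$ for $n<k$. Let $\mathsf T$ be the shift in $n$. The sequence $x_\ell^n=\zeta_\ell^nz_\ell^n$ satisfies

$$(\mathsf T-\zeta_\ell)x_\ell=\mu_\ell\zeta_\ell\, g+d/\rho'(\zeta_\ell).$$

Apply $\rho(\mathsf T)/(\mathsf T-\zeta_\ell)$ and sum over $\ell$. By (1.4) and the partial fractions of $1/\rho$, the sequence $L_nz^n$ solves the same recurrence as $w^n$. ∎

For the profile $w^n=\mathcal FU(-t_n)u^n$ of a solution to (1.2), we obtain

$$w^n=L_nz^n,\qquad z^{n+1}=z^n+\tau b_n\,m\,\mathcal N(t_n,w^n). \tag{2.5}$$

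### 2.3. Averaging

Set $G_n(z)=-ib_nF(L_nz)$, so that $G=\operatorname{Av}G_n$. Each monomial of $G_n-G$ carries a factor $\omega^n$ with $|\omega|=1$ and $\omega\ne1$. Dividing it by $\omega-1$ defines cubic maps $P_n$, with bounded coefficients, such that

$$G_n-G=P_{n+1}-P_n .$$

For $t_n\ge1$ define $y^n$ and $R^n$ by

$$y^n=z^n-h_nmP_n(z^n),\qquad y^{n+1}=y^n+h_nmG(y^n)+R^n. \tag{2.6}$$

**Lemma 2.2.**

1. *Let $(Z,j,\kappa)$ be $(L^2\cap L^\infty,1,\frac14)$ or $(\Sigma^2,4,1)$. If $\|z^n\|_j\le B\le t_n^{1/2}$, then*
$$\|y^n-z^n\|_Z\lesssim h_nB^3,\qquad \|R^n\|_Z\lesssim h_n\big(t_n^{-\kappa}B^3+t_n^{-1}B^5\big).$$
2. *Let $t_{n_0}\ge1$ and $S=\sum_{n_0\le j<n}(|R^j|+h_j^2|y^j|^5)$. Pointwise in $\xi$,*
$$|y^n|\le c(|y^{n_0}|+S),\qquad |\mathcal M(y^n)-\mathcal M(y^{n_0})|\le c(|y^{n_0}|+S)S .$$
*Under Assumption 1.1 we also have $|\Pi y^n|\le c(|\Pi y^{n_0}|+S)$.*

*Proof.* From (2.5),

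$$R^n=-ih_nmb_nr(t_n,w^n)+h_nm\big(G(z^n)-G(y^n)\big)+m\big(h_nP_{n+1}(z^n)-h_{n+1}P_{n+1}(z^{n+1})\big).$$

Part (1) follows from (2.3), since $\|z^{n+1}-z^n\|_Z\lesssim h_nB^3$ and $h_n\le1/t_n$.

For (2), the image of $y^j$ under the flow of (1.8) at time $h_jm(\xi)$ differs from $y^{j+1}$ by $O(|R^j|+h_j^2|y^j|^5)$. By Proposition 1.7, the Lipschitz functions $\mathcal Q^{1/4}$ and $\mathcal L$ change by at most a constant times this amount in one step. The change in $\mathcal M$ has an extra factor $|y^j|+|y^{j+1}|$. Now sum over $j$. ∎

### 2.4. Linearization at the principal solutions

Let $W$ range over a bounded subset of $\mathbb C$, and let $\kappa\in[-1,1]$. Write

$$a(s)=We^{-i\kappa|W|^2s}=|W|e^{i\theta(s)},\qquad \theta'=-\kappa|W|^2 .$$

Then $a(s)\mathbf e$ solves $z'=\kappa G(z)$. Let $\Psi(s,s')$ be the real-linear propagator of $\eta'=\kappa DG(a\mathbf e)\eta$. By gauge invariance,

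$$\Psi(s,s')\,ia(s')\mathbf e=ia(s)\mathbf e. \tag{2.7}$$

Define $\ell^*$ by $\zeta_{\ell^*}=\bar\zeta_\ell$. The linearized equation reads $\eta_\ell'=-i\kappa\mu_\ell(2|a|^2\eta_\ell+a^2\bar\eta_{\ell^*})$. Therefore $\phi_\ell^\pm=e^{-i\theta}\eta_\ell\pm e^{i\theta}\bar\eta_{\ell^*}$ satisfy

$$(\phi_\ell^+)'=-i\kappa|W|^2(\mu_\ell-1)\phi_\ell^-,\qquad (\phi_\ell^-)'=-i\kappa|W|^2(3\mu_\ell-1)\phi_\ell^+. \tag{2.8}$$

**Lemma 2.3.** *Suppose that no parasitic parameter lies in $[\frac13,1]$. Put $[\eta]_s=|\operatorname{Re}(e^{-i\theta(s)}\eta_0)|+|\Pi\eta|$. Then*

$$|\Psi(s,s')\eta|\lesssim(1+|s-s'|)|\eta|,\qquad [\Psi(s,s')\eta]_s\lesssim[\eta]_{s'} .$$

*Proof.* System (2.8) conserves $(3\mu_\ell-1)|\phi^+_\ell|^2+(\mu_\ell-1)|\phi^-_\ell|^2$. This form is definite for $\ell\ge1$. For $\ell=0$, the quantity $\phi_0^+$ is constant and $\phi_0^-$ is affine in $s$. ∎

## 3. Global stability for small data

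*Proof of Theorem 1.3.* We do not use the bounds on $m-1$ here. Replacing $m$ by $-m$ therefore covers the focusing case.

By (2.1), (2.2) and the Leibniz rule,

$$\|m\mathcal N(t_n,w^n)\|_1\lesssim\|u^n\|_{L^\infty}^2\|w^n\|_1,\qquad \|u^n\|_{L^\infty}\lesssim\|w^n\|_1. \tag{3.1}$$

Hence $\|z^n\|_1\le B_0\varepsilon$ for $t_n\le2$, provided $\varepsilon$ is small. Let $n_0$ be the first index with $t_{n_0}\ge1$. We show by induction that

$$\|z^n\|_1\le B_0\varepsilon\,t_n^{1/20}\qquad(n\ge n_0). \tag{3.2}$$

Assume (3.2) up to the index $n$. For $n_0\le j\le n$, Lemma 2.2(1) gives

$$\big\||R^j|+h_j^2|y^j|^5\big\|_{L^2\cap L^\infty}\lesssim\varepsilon^3h_jt_j^{-1/10}.$$

The right side is summable uniformly in $\tau$. Lemma 2.2(2) then yields $\|z^j\|_{L^2\cap L^\infty}\lesssim\varepsilon$. By (2.2),

$$t_j^{1/2}\|u^j\|_{L^\infty}\lesssim\|z^j\|_{L^\infty}+t_j^{-1/4}\|z^j\|_1\lesssim\varepsilon .$$

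Inserting this in (3.1) and (2.5), we get $\|z^{j+1}\|_1\le(1+C\varepsilon^2h_j)\|z^j\|_1$. Since $\sum_{j=n_0}^nh_j\le\log t_{n+1}$, it follows that

$$\|z^{n+1}\|_1\le B_0\varepsilon\,t_{n+1}^{C\varepsilon^2}.$$

This closes the induction when $C\varepsilon^2\le\frac1{20}$. The bounds in the theorem were obtained along the way. ∎

## 4. Large-time accuracy for large data

### 4.1. The exact solution

For large data, the Sobolev norms of the profile may a priori grow like a large power of $t$. The next lemma makes that power independent of the number of derivatives, so that interpolation can be used. Let $P_{\le R}$ be a smooth frequency cutoff at scale $R\ge1$, and $P_{>R}=1-P_{\le R}$.

**Lemma 4.1.** *For each $N\ge1$ there is $\epsilon_N\in(0,1)$ with the following property. If $\|v\|_{L^\infty}\le K$ and $\|P_{>R}v\|_{L^\infty}\le\epsilon_NK$, then*

$$\|\partial^NF(v)\|_{L^2}\le cK^2\|\partial^Nv\|_{L^2}+C_NK^2R^N\|v\|_{L^2},$$

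*where $c$ is independent of $N$.*

*Proof.* Expand $F(v_0+v_1)$ with $v_0=P_{\le R}v$ and $v_1=P_{>R}v$. By Moser's inequality, the terms with at least two factors $v_1$ contribute at most $C_N\epsilon_NK^2\|\partial^Nv\|_{L^2}$.

In the remaining terms there are two cases. If all derivatives fall on $v_1$, the contribution is at most $cK^2\|\partial^Nv\|_{L^2}$. If $j\ge1$ derivatives fall on factors $v_0$, it is at most $C_NK^2R^j\|\partial^{N-j}v\|_{L^2}$. Interpolation and Young's inequality finish the proof. ∎

Let $u_0\in\mathcal S$ and $w(t)=\mathcal FU(-t)u(t)$. We use two known results.

- The solution belongs to $C^\infty(\mathbb R;\mathcal S)$. The conservation laws of [ZS] give $\sup_t\|u(t)\|_{H^N}<\infty$ for every $N$.
- By [DZ, Theorem 1.10] and (2.2), there is $W_0\in C_0(\mathbb R)$ with $|W_0|^2\in H^1$ such that
$$\big\|V(t)w(t)-W_0e^{-\frac i2|W_0|^2\log t}\big\|_{L^\infty}\to0\qquad(t\to\infty). \tag{4.1}$$

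**Lemma 4.2.** *For all $N,j\ge0$ and $\delta>0$, we have $\|\partial_t^jw(t)\|_N\lesssim(1+t)^{\delta-j}$. Moreover, there is a continuous, rapidly decaying function $W$ with $\|W\|_{L^2}=\|u_0\|_{L^2}$ such that $a(s)=We^{-i|W|^2s}$ satisfies*

$$\big\|\langle\xi\rangle^N\big(w(t)-a(\tfrac12\log t)\big)\big\|_X\lesssim t^{-1/2}\qquad(t\ge1). \tag{4.2}$$

*Proof.* By (4.1), $K_0=\sup_{t\ge1}\|Vw\|_{L^\infty}$ is finite. The function $W_0$ is uniformly continuous and $|W_0|^2$ is Hölder continuous. So (4.1) also gives $\|P_{>R}Vw\|_{L^\infty}\to0$ for $R=t^{1/N}$.

For large $t$, Lemma 4.1 now yields

$$\partial_t\|\partial^Nw\|_{L^2}\le cK_0^2t^{-1}\|\partial^Nw\|_{L^2}+C_N .$$

Thus $\|\partial^Nw\|_{L^2}\lesssim t^{cK_0^2+1}$ for every $N$. Interpolating with the $L^2$ norm lowers the exponent to any $\delta>0$. Since $\|\xi^Nw\|_{L^2}=\|\partial_x^Nu\|_{L^2}$ is bounded, the case $j=0$ follows. The cases $j\ge1$ follow by differentiating $\partial_tw=-\frac i{2t}V^{-1}F(Vw)$.

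By (2.3), $\|r(t,w(t))\|_N\lesssim t^{-3/4}$. Hence $w\exp\big(i\int_1^t|w|^2\frac{dt'}{2t'}\big)$ converges at the rate $t^{-3/4}$ in $X$, with any polynomial weight. In particular $|w|^2$ converges uniformly at that rate, and (4.2) follows. ∎

From now on, fix $K\ge1$ with $\|V(t)w(t)\|_{L^\infty}+\|w(t)\|_X\le K$ for $t\ge1$. Write $a_n=a(s_n)$. Unless stated otherwise, $\Psi$ and $[\,\cdot\,]_s$ refer to $W(\xi)$ and $\kappa=1$.

### 4.2. The error equation

The error $e^n=w^n-w(t_n)$ satisfies the recurrence of Lemma 2.1 with

$$g^n=\tau m\big(\mathcal N(t_n,w^n)-\mathcal N(t_n,w(t_n))\big)+\tau(m-1)\partial_tw(t_n),$$

$$d^n=\sum_j\big(\tau\beta_j\partial_tw(t_{n+j})-\alpha_jw(t_{n+j})\big).$$

Thus

$$e^n=L_n\eta^n,\qquad \eta^{n+1}=\eta^n+b_ng^n+\tilde b_nd^n. \tag{4.3}$$

The order conditions and Lemma 4.2 give $\|d^n\|_N\lesssim\tau^{p+1}(1+t_n)^{-2}$. For admissible starting values and small $\tau$, Gronwall's inequality gives

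$$\|\eta^n\|_N\le C_{N,T}\,\tau^p\qquad(t_n\le T). \tag{4.4}$$

The sequence $z^n-\eta^n$ depends only on the exact solution. It satisfies $L_n(z^n-\eta^n)=w(t_n)$, and its increments are $\tau b_n\partial_tw(t_n)-\tilde b_nd^n$. By (2.4),

$$\|z^n-\eta^n-w(t_n)\mathbf e\|_N\lesssim\tau(1+t_n)^{-1/2}. \tag{4.5}$$

**Lemma 4.3.** *There is $\gamma\ge1$, depending only on $K$ and the method, with the following property. Fix $Q,B>0$ and $N\ge16\gamma$, and let $\tau$ be small. Suppose that $1\le t_{n_0}\le t_{n_1}\le\tau^{-Q}$, that $\|\eta^{n_0}\|_N\le B\tau^p$, and that $\|\eta^n\|_4\le\tau$ for $n_0\le n<n_1$. Then, for $n_0\le n\le n_1$,*

$$\|\eta^n\|_N\lesssim\tau^pt_n^\gamma. \tag{4.6}$$

*Moreover, there are $\tilde\eta^n$ with $\|\tilde\eta^n-\eta^n\|_X\lesssim h_n(\|\eta^n\|_X+\tau^p)$ such that*

$$\tilde\eta^n=\Psi(s_n,s_{n_0})\tilde\eta^{n_0}+i\Big(\sum_{j=n_0}^{n-1}h_j\Big)(1-m)|W|^2a_n\mathbf e+\sum_{j=n_0}^{n-1}\Psi(s_n,s_{j+1})f^j, \tag{4.7}$$

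$$\|f^j\|_X\lesssim h_j\big(t_j^{-1/2}+\tau\big)\big(\|\eta^j\|_X+\tau^p\big). \tag{4.8}$$

*The constants do not depend on $n_0$ or $n_1$.*

*Proof.* Let $\delta=\min(\frac1{2N},\frac1{2Q})$, and write $t=t_n$, $w=w(t_n)$, $e=e^n$. Apply the Leibniz rule both in $\xi$ and in $x$, using (2.2), $\|w\|_{N+1}\lesssim t^\delta$ and $\|e\|_1\lesssim\tau$. This gives

$$t\,\|\mathcal N(t,w+e)-\mathcal N(t,w)\|_N\le cK^2\|e\|_N+C_N\big(t^{2\delta}\|e\|_{N-1}+\tau t^\delta\|e\|_N\big).$$

The first term comes from the terms linear in $e$ in which all derivatives fall on $e$. The second comes from the other linear terms, and the third from the terms nonlinear in $e$.

We have $\tau t^\delta\le\tau^{1/2}$ and $C_Nt^{2\delta}\|e\|_{N-1}\le\|e\|_N+Ct\|e\|_0$. In $L^2$, the corresponding bound is simply $cK^2\|e\|_0$. By (2.1) and (4.3),

$$\|\eta^{n+1}\|_0\le(1+cK^2h_n)\|\eta^n\|_0+Ch_nt_n\tau^p,$$

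$$\|\eta^{n+1}\|_N\le(1+cK^2h_n)\|\eta^n\|_N+Ch_nt_n\big(\|\eta^n\|_0+\tau^p\big).$$

This proves (4.6) with $\gamma=cK^2+2$.

Interpolation now gives $\|e\|_4\lesssim t^{1/4}(\|\eta^n\|_X+\tau^p)$. Therefore

$$\|r(t,w+e)-r(t,w)\|_X\lesssim t^{-1+2\delta}\|e\|_4\lesssim t^{-1/2}\big(\|\eta^n\|_X+\tau^p\big).$$

Let $\mathcal E$ denote any term obeying the bound (4.8) with $j=n$. Using (4.2), $\|e\|_{L^\infty}\lesssim\tau$ and $|m-1|\lesssim\tau^p\langle\xi\rangle^4$, we obtain

$$g^n=-ih_n\{DF(a_n)e^n+(m-1)F(a_n)\}+\mathcal E .$$

The term $d^n$ is also of type $\mathcal E$. Hence

$$\eta^{n+1}=\eta^n+h_n\{DG_n(a_n\mathbf e)\eta^n+(m-1)G_n(a_n\mathbf e)\}+\mathcal E .$$

Put

$$\tilde\eta^n=\eta^n-h_n\{DP_n(a_n\mathbf e)\eta^n+(m-1)P_n(a_n\mathbf e)\}.$$

As in Lemma 2.2, this replaces $G_n$ by $G$. The new errors are $O(h_n^2(\|\eta^n\|_X+\tau^p))$ in $X$, so they are of type $\mathcal E$.

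Finally, $G(a_n\mathbf e)=-i|W|^2a_n\mathbf e$ and $\Psi(s_{n+1},s_n)=1+h_nDG(a_n\mathbf e)+O(h_n^2)$. Thus

$$\tilde\eta^{n+1}=\Psi(s_{n+1},s_n)\tilde\eta^n+ih_n(1-m)|W|^2a_{n+1}\mathbf e+\mathcal E .$$

Iterating and using (2.7) gives (4.7). ∎

### 4.3. Polynomially long times

**Proposition 4.4.** *Suppose that no parasitic parameter lies in $[\frac13,1]$ and that the starting values are admissible. Fix $Q>0$ and $J\ge4$. For small $\tau$ and $1\le t_n\le\tau^{-Q}$,*

$$\|\eta^n\|_J\le\tau,\qquad \|\eta^n\|_X\lesssim\tau^p(1+s_n),\qquad \big\|[\eta^n]_{s_n}\big\|_X\lesssim\tau^p .$$

*The estimates (1.5)–(1.7) hold for $t_n\le\tau^{-Q}$.*

*Proof.* Choose $N\ge\max(J,16\gamma,4JQ\gamma)$, and let $n_0$ be the first index with $t_{n_0}\ge1$. By (4.4), the claims hold up to $n_0$. Assume that the first bound holds for all indices below $n$, so that Lemma 4.3 applies.

Put $\mathsf E_j=\|\eta^j\|_X/(\tau^p(1+s_j))$. Lemma 2.3 and (4.7) give

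$$\mathsf E_n\lesssim1+\sum_{j=n_0}^{n-1}h_j\big(t_j^{-1/2}+\tau\big)(1+s_j)(1+\mathsf E_j).$$

The coefficients have a bounded sum, because $s_j\lesssim\log(1/\tau)$. Hence $\mathsf E_n\lesssim1$ and $\sum_j\|f^j\|_X\lesssim\tau^p$.

The seminorm $[\,\cdot\,]_{s_n}$ vanishes on the middle term of (4.7). Lemma 2.3 therefore gives the third bound. Interpolation with (4.6) gives $\|\eta^n\|_J\lesssim\tau^{p-1/4}\log(1/\tau)$. Since $p\ge2$, the induction closes.

Estimate (1.6) now follows from (2.2). For (1.7), write

$$|w^n|^2-|w(t_n)|^2=2\operatorname{Re}(\bar a_ne^n)+2\operatorname{Re}\big(\overline{(w(t_n)-a_n)}\,e^n\big)+|e^n|^2,$$

and use (4.2) together with $|\operatorname{Re}(\bar a_ne^n)|\lesssim|W|\,[\eta^n]_{s_n}$.

Estimate (1.7) controls the mass and the kinetic energy. By (1.6), the potential energies differ by

$$O\big((1+t_n)^{-1}\|u^n-u(t_n)\|_{L^2}\big)=O(\tau^p).$$

Thus (1.6) and (1.7) imply (1.5). ∎

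### 4.4. Continuation to all times

*Proof of Theorem 1.4.* The last assertion is contained in Proposition 4.4. Now suppose Assumption 1.1. Let $n_*$ be the last index with $t_*:=t_{n_*}\le\tau^{-2p}$.

Let $N$ be a large integer, to be fixed in terms of $K$ and the method. Proposition 4.4 with $J=N$ and (4.5) give

$$\|z^{n_*}-w(t_*)\mathbf e\|_N\lesssim\tau,\qquad \|\Pi z^{n_*}\|_X\lesssim\tau^p. \tag{4.9}$$

We prove by induction that, for small $\tau$,

$$\|z^n\|_4\le t_n^{1/10}\qquad(n\ge n_*). \tag{4.10}$$

For $n=n_*$ this follows from (4.9) and Lemma 4.2. Assume it up to some index. Steps 1 and 2 concern indices in that range.

*Step 1: pointwise bounds.* Lemma 2.2(1) gives $\|y^n-z^n\|_2\lesssim t_n^{-1/2}$ and $\|R^n\|_2\lesssim h_nt_n^{-1/2}$. In Lemma 2.2(2) with $n_0=n_*$, we therefore have $\|S\|_X\lesssim t_*^{-1/2}\lesssim\tau^p$. It follows that

$$\|y^n\|_X\le cK,\qquad \|\Pi y^n\|_X\lesssim\tau^p,\qquad \big\|\langle\xi\rangle^2\big(\mathcal M(y^n)-\mathcal M(y^{n_*})\big)\big\|_{L^1\cap L^\infty}\lesssim\tau^p. \tag{4.11}$$

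By (4.10), $V(t_n)-1$ is negligible in $L^\infty$ on both $w^n$ and $\xi w^n$. So

$$\|V(t_n)w^n\|_{L^\infty}+\|V(t_n)(\xi w^n)\|_{L^\infty}\le K_1:=cK. \tag{4.12}$$

Note that $K_1$ does not depend on $N$.

*Step 2: one derivative.* We claim that

$$\|\partial_\xi y^n\|_{L^\infty}\lesssim t_n^{1/(2N)}. \tag{4.13}$$

Consider a window of indices that starts at $j_0$ and has length at most $\Lambda+1$ in the variable $s$. Fix $\xi$, and let $\tilde a(s)\mathbf e$ solve $z'=m(\xi)G(z)$ with $\tilde a(s_{j_0})=y_0^{j_0}(\xi)$. By (2.6), (4.11) and Gronwall's inequality,

$$|y^j-\tilde a(s_j)\mathbf e|\le C_\Lambda\tau^p$$

on the window. Let $\tilde\Psi$ be the propagator of Section 2.4 for $\tilde a$ and $\kappa=m(\xi)$. Differentiating (2.6) gives

$$\partial_\xi y^{j+1}=\tilde\Psi(s_{j+1},s_j)\,\partial_\xi y^j+O\big(h_j(1+C_\Lambda\tau^p|\partial_\xi y^j|)\big).$$

By Lemma 2.3, for small $\tau$ we have on the window

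$$|\partial_\xi y^j|\le C_1(2+\Lambda)\big(|\partial_\xi y^{j_0}|+C_\Lambda\big),$$

where $C_1$ is independent of $\Lambda$.

Choose $\Lambda$ so large that $C_1(2+\Lambda)\le e^{\Lambda/N}$. Iterating over consecutive windows of length between $\Lambda$ and $\Lambda+1$, we obtain

$$\|\partial_\xi y^n\|_{L^\infty}\lesssim\big(1+\|\partial_\xi y^{n_*}\|_{L^\infty}\big)(t_n/t_*)^{1/(2N)}.$$

Together with (4.9) and Lemma 4.2, this proves (4.13).

*Step 3: the highest norm.* Take $R=t_n^{1/N}$, and recall that $\|P_{>R}v\|_{L^\infty}\lesssim R^{-1}\|\partial v\|_{L^\infty}$. By (4.12) and (4.13), Lemma 4.1 applies to $V(t_n)w^n$ with the bound $K_1$. By (2.2) and (4.12), it also applies to $u^n$ with the bound $K_1(2t_n)^{-1/2}$. Hence

$$\|z^{n+1}\|_N\le(1+cK_1^2h_n)\|z^n\|_N+Ch_nt_n .$$

Thus $\|z^{n+1}\|_N\lesssim t_{n+1}^{\gamma_1}$ with $\gamma_1=cK_1^2+1$. Also $\|z^{n+1}\|_0\lesssim1$, by (2.5), (4.11) and (4.12).

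Now fix $N\ge80\gamma_1$. Interpolation gives $\|z^{n+1}\|_4\lesssim t_{n+1}^{1/20}$. Since $t_*\to\infty$ as $\tau\to0$, this implies (4.10) at $n+1$.

*Step 4: conclusion.* The first bound in (1.6) follows from (4.12). Next,

$$\|w^n-y_0^n\|_X\lesssim\tau^p,\qquad |y_0^n|^2=\mathcal M(y^n)+O(|\Pi y^n|^2).$$

So (4.11) shows that $|w^n|^2-|w^{n_*}|^2$ is $O(\tau^p)$ in the norm of (1.7). The same is true of $|w(t_n)|^2-|w(t_*)|^2$, by (4.2). Together with (1.7) at $n_*$, this proves (1.7) for all $n$.

In particular, $\|m|y_0^n|^2-|W|^2\|_{L^\infty}\lesssim\tau^p$. Since $G(y)_0=-i|y_0|^2y_0+O(|y|^2|\Pi y|)$, equation (2.6) yields

$$\big\|y_0^{n+1}-e^{-i|W|^2(s_{n+1}-s_n)}y_0^n\big\|_{L^2}\lesssim h_n\tau^p .$$

Summing from $n_*$ gives $\|y_0^n-a_n\|_{L^2}\lesssim\tau^p\log t_n$. With (4.2), this proves the second bound in (1.6). Estimate (1.5) follows as in Proposition 4.4. ∎

## 5. Growth of parasitic solutions

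### 5.1. Growth parameters in $(\frac13,1)$

*Proof of Theorem 1.5(1).* Let

$$\nu=\max_{\xi,\ell}\ |W(\xi)|^2\sqrt{\max\{(3\mu_\ell-1)(1-\mu_\ell),0\}}>0,$$

and let the maximum be attained at $(\xi_0,\ell)$. By (2.8), $\|\Psi(s,s')\|\lesssim e^{\nu(s-s')}$ for $s\ge s'$, uniformly in $\xi$. At $\xi_0$, the functional

$$\phi=\sqrt{3\mu_\ell-1}\,\phi_\ell^++i\sqrt{1-\mu_\ell}\,\phi_\ell^-$$

satisfies $\phi'=\nu\phi$, and it vanishes on multiples of $\mathbf e$.

Fix $N\ge\max(16\gamma,4\gamma/\nu)$. Let $T$ be large, and let $n_0$ be the first index with $t_{n_0}\ge T$. Prescribe

$$\eta^{n_0}=\tau^p\chi(\xi-\xi_0)\mathbf v .$$

Here $\chi\in C_c^\infty$ with $\chi(0)=1$. The unit vector $\mathbf v$ is chosen so that $|\phi|\ge c_0$ on it at time $s_{n_0}$, with $c_0>0$ independent of $T$ and $\tau$.

Since $L_nb_n=\sum\mu_\ell=0$, the recurrence (4.3) can be solved explicitly backward in time. Gronwall's inequality on $[0,T]$ shows that the resulting starting values are admissible.

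Fix any $T_1>T$. By (4.4), Lemma 4.3 applies on $[T,T_1]$ for small $\tau$, with constants independent of $T$ and $T_1$. We have

$$\sum_jh_j\big(t_j^{-1/2}+\tau\big)\lesssim T^{-1/2}+o(1)\qquad(\tau\to0).$$

So (4.7) and Gronwall's inequality first give $\|\eta^n\|_X\lesssim\tau^pe^{\nu(s_n-s_{n_0})}$. Applying $\phi$ to (4.7) at $\xi_0$ then gives

$$|\phi(\tilde\eta^n)|\ge\tau^pe^{\nu(s_n-s_{n_0})}\big(c_0-CT^{-1/2}-o(1)\big).$$

Fix $T$ so that $CT^{-1/2}\le c_0/2$. Then $\|\eta^n\|_{L^\infty}\gtrsim\tau^pt_n^{\nu/2}$, with a constant independent of $T_1$. By (4.6) and the inequality $\|\eta\|_{L^\infty}\lesssim\|\eta\|_0^{1-1/N}\|\eta\|_N^{1/N}$, we get

$$\|\eta^n\|_0\gtrsim\tau^pt_n^{\nu/4}.$$

Finally, (2.4) and (4.3) give $\|\eta^n\|_0\lesssim\max_{j<k}\|e^{n+j}\|_0+C_{T_1}\tau^{p+1}$. The claim follows with $\beta=\nu/4$. ∎

### 5.2. The circle

*Proof of Theorem 1.5(2).* We pass from linear to nonlinear instability in the standard way [GS].

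Let $\varrho=\frac13$ and $\varphi=\operatorname{sinc}(\tau\partial_x^2)$. Define $\omega=\varrho+O(\tau^2)$ by $\sin\omega\tau=\varrho\tau$. Then $\sqrt\varrho\,e^{-i\omega t_n}$ solves (1.3). Write $u^n=\sqrt\varrho\,e^{-i\omega t_n}(1+q^n)$ and $\mathsf S=e^{i\omega\tau}U(\tau)$. For $\|q^n\|_{H^1}\le1$,

$$\mathsf S^{-1}q^{n+1}-\mathsf Sq^{n-1}=-2i\tau\varrho\,\varphi\,(2q^n+\bar q^n)+O_{H^1}\big(\tau\|q^n\|_{H^1}^2\big). \tag{5.1}$$

*A growing solution.* Let $\nu$ be real and $|\lambda|=1$. The sequence $q^n_{\rm lin}=\tau^2(-1)^ne^{\nu t_n}\lambda\cos x$ solves the linear part of (5.1) if

$$\sinh\big(\tau(\nu+i(1-\omega))\big)-2i\varrho\sin\tau=i\varrho\,(\bar\lambda/\lambda)\sin\tau .$$

Divide by $\tau$ and take moduli. Since $3\varrho=1$, the equation becomes $|\nu|=\varrho$ in the limit $\tau\to0$. The implicit function theorem gives a root $\nu=\varrho+o(1)$, and $\lambda$ is then chosen to match the arguments.

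*A bound for the linear propagator.* For a solution of the linear part, $f^n=\mathsf S^{-n}q^n$ satisfies

$$f^{n+1}-f^{n-1}=-4i\tau\varrho\varphi f^n+2\tau g^n,\qquad \|g^n\|\le\varrho\|f^n\|,$$

where norms and inner products are those of $H^1$. Put

$$H_n=\|f^n\|^2+\|f^{n+1}\|^2+4\tau\varrho\operatorname{Re}\langle i\varphi f^n,f^{n+1}\rangle .$$

Then

$$H_n-H_{n-1}=2\tau\operatorname{Re}\langle g^n,f^{n+1}+f^{n-1}\rangle\le\varrho\tau(1+C\tau)(H_n+H_{n-1}).$$

So the propagator over a time $t$ has norm $O(e^{3\nu t/2})$ for small $\tau$.

*The nonlinear solution.* Take $q^j=q_{\rm lin}^j$ for $j=0,1$. Duhamel's formula and induction give

$$\|q^n-q^n_{\rm lin}\|_{H^1}\lesssim(\tau^2e^{\nu t_n})^2$$

as long as $\tau^2e^{\nu t_n}\le2\delta$, where $\delta$ is small and fixed. Let $n$ be the first index with $\tau^2e^{\nu t_n}\ge\delta$. Then $t_n\lesssim\log(1/\tau)$. Because of the factor $(-1)^n$,

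$$\|u^{n+1}-U(\tau)u^n\|_{L^2}\gtrsim\delta .$$

*The mass.* Let $I_j=\operatorname{Re}\langle u^{j+1},U(\tau)u^j\rangle_{L^2}$. We have $\operatorname{Re}\langle iF(u),u\rangle_{L^2}=0$ and $|\operatorname{sinc}\theta-1|\le|\theta|$. Hence (1.3) gives

$$|I_j-I_{j-1}|=2\tau\big|\operatorname{Re}\langle i(\varphi-1)F(u^j),u^j\rangle_{L^2}\big|\lesssim\tau^2\|u^j\|_{H^1}^4 .$$

Therefore $I_n=M(u_0)+O(\tau\log(1/\tau))$. The identity

$$M(u^n)+M(u^{n+1})=2I_n+\|u^{n+1}-U(\tau)u^n\|_{L^2}^2$$

shows that one of the two masses exceeds $M(u_0)$ by a fixed positive amount. ∎
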